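# Kähler Manifolds with splitting Cohomology Ring

Claude

*Autonomous unpublished manuscript*

## Introduction

By the Künneth formula, the cohomology ring of a product is the tensor product of the cohomology rings of its factors. In Kähler geometry there is a well-known converse in one case. A compact Kähler manifold homotopy equivalent to a product of curves of genus at least 2 is itself such a product, see Catanese [Ca00]. This rests on holomorphic 1-forms, hence on the fundamental group, and says nothing about simply connected manifolds.

Here we consider arbitrary factors and use only the real cohomology ring.

**Problem** Let $X$ be a compact Kähler manifold whose cohomology ring is a tensor product, $H^*(X,\mathbf R)=A\otimes B$. Does the tangent bundle split accordingly? If $X$ is simply connected, is it biholomorphic to a product?

Some hypothesis is needed, because the Hirzebruch surface $\mathbf F_2$ is diffeomorphic to $S^2\times S^2$. We shall assume that the geometric genus $p_g(X)=h^0(K_X)$ is positive.

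Voisin [Vo08] showed, under additional assumptions on the factors, that $A$ and $B$ inherit Hodge structures. Li [Li18] proved that being a product is preserved in families of Fano manifolds. Once $T_X$ is known to split into two integrable subbundles, the universal cover is a product. This is due to Beauville [Be00] in the Kähler–Einstein case and to the recent preprint [OA26] in general. We know of no earlier result deriving the splitting of $T_X$ from the cohomology ring for simply connected manifolds of general type.

Call a prime divisor *mixed* if its class lies neither in $A$ nor in $B$. Our main result is the following.

**Theorem** *Let $X$ be a compact Kähler manifold with $p_g(X)>0$ and $H^*(X,\mathbf R)=A\otimes B$. Assume that $A$ and $B$ are sub-Hodge structures. This is automatic if $b_1(X)=0$ or if the Euler number of $X$ is non-zero. Then there are canonical foliations $E_A,E_B\subset T_X$ and an effective divisor $\Delta$ such that*
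$$T_X=E_A\oplus E_B\quad\text{on } X\setminus\Delta .$$
*Every component of $\Delta$ is a mixed fixed component of $|K_X|$.*

The divisor $\Delta$ can be non-zero, see (4.4). For simply connected manifolds we obtain a necessary and sufficient condition.

**Theorem** *Let $X$ be a simply connected compact Kähler manifold with $p_g(X)>0$. A decomposition $H^*(X,\mathbf R)=A\otimes B$ is the Künneth decomposition of a holomorphic product $X\simeq X_1\times X_2$ if and only if $|K_X|$ has no mixed fixed component.*

So the problem has a positive solution for simply connected manifolds of any dimension as soon as $K_X$ is generated by global sections in codimension one. In particular:

**Corollary** *Let $X$ be a simply connected compact Kähler manifold such that $|K_X|$ is non-empty and has no fixed component. If $X$ is homotopy equivalent to a product $M_1\times M_2$ of closed manifolds, then $X\simeq X_1\times X_2$ with $X_i$ homotopy equivalent to $M_i$.*

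The first theorem does not depend on [OA26]. The other two statements use it only to pass from $T_X$ to $X$, and do not need it if $K_X$ is ample or trivial.

For the proof we choose a holomorphic volume form $\alpha\wedge\beta$, possibly with zeroes, where $\alpha$ comes from $A$ and $\beta$ from $B$. We solve the degenerate Monge–Ampère equation with this volume form in two different Kähler classes. The tensor decomposition then forces equality in two pointwise inequalities, and this shows that $\alpha$ and $\beta$ are decomposable. The combination of Yau's theorem with the arithmetic-geometric mean inequality is familiar from Demailly's proof of the Khovanskii–Teissier inequalities [De93].

We do not know whether the condition in the second theorem can fail. Thus, for simply connected manifolds with $p_g>0$, the following point remains open.

**Problem** Can $|K_X|$ have a mixed fixed component if $X$ is simply connected?

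## 0. Notations and known results

**0.1 Notations**

(1) $X$ is a connected compact Kähler manifold of dimension $n$, with universal cover $\tilde X$ and topological Euler number $e(X)$. We write $H=H^*(X,\mathbf R)$ and identify holomorphic forms with their cohomology classes.

(2) For a $(p,0)$-form $\alpha$ we put $\langle\alpha\rangle=i^{p^2}\alpha\wedge\bar\alpha$. Then $\langle\alpha\wedge\beta\rangle=\langle\alpha\rangle\wedge\langle\beta\rangle$.

(3) If $\alpha\neq0$ is a holomorphic form, $\operatorname{div}\alpha$ is the divisorial part of its zero scheme.

**0.2 Definition**

(1) A *decomposition* of $H$ is a pair of graded subalgebras $A,B\subset H$, both different from $\mathbf R$, such that the cup product $A\otimes B\to H$ is an isomorphism.

(2) It is *of Hodge type* if $A\otimes\mathbf C=\bigoplus A^{p,q}$, where $A^{p,q}=(A\otimes\mathbf C)\cap H^{p,q}(X)$, and likewise for $B$.

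(3) A prime divisor is *mixed* if its class lies neither in $A^2$ nor in $B^2$.

We shall use two pointwise formulas.

**0.3 Lemma** *Let $e_1,\dots,e_n$ be a basis of $(1,0)$-forms at a point, and let*
$$\omega=i\sum e_j\wedge\bar e_j,\qquad \eta=i\sum h_j\,e_j\wedge\bar e_j .$$
*Let $n=a+b$ with $a,b\geq1$, and let $\alpha=\sum_{|I|=a}\alpha_Ie_I$. Then*
$$\langle\alpha\rangle\wedge\frac{\omega^b}{b!}=\sum_I|\alpha_I|^2\,\frac{\omega^n}{n!},\tag{1}$$
$$\langle\alpha\rangle\wedge\eta\wedge\frac{\omega^{b-1}}{(b-1)!}=\sum_I|\alpha_I|^2\Big(\sum_{j\notin I}h_j\Big)\frac{\omega^n}{n!}.\tag{2}$$

**Proof.** Summing over $|J|=b$, we have $\omega^b/b!=\sum\langle e_J\rangle$ and $\eta\wedge\omega^{b-1}/(b-1)!=\sum\big(\sum_{j\in J}h_j\big)\langle e_J\rangle$. Moreover $\langle\alpha\wedge e_J\rangle=|\alpha_I|^2\omega^n/n!$, where $I$ is the complement of $J$. ∎

**(0.4)** By a *bounded form* in a real $(1,1)$-class we mean a current $\theta+i\partial\bar\partial\varphi$ with $L^\infty$ coefficients, where $\theta$ is a smooth representative of the class. Then $\varphi\in W^{2,p}$ for all $p<\infty$, and in particular $\varphi$ is continuous. Approximating $\varphi$ by smooth functions in $W^{2,p}$, we see that integrals of products of bounded forms and smooth closed forms can be computed in cohomology.

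A semipositive bounded form can be restricted to a prime divisor $D$ by pulling back its local potentials to a resolution of $D$. Products of such restrictions are understood in the sense of Bedford and Taylor [BT82]. In top degree they are positive measures without mass on proper analytic subsets, and their total mass is the intersection number. They are continuous under locally uniform convergence of plurisubharmonic potentials.

**0.5 Theorem** (Yau [Ya78, Theorem 3]) *Let $\kappa$ be a Kähler class and $s$ a holomorphic $n$-form with $\int_X\langle s\rangle=\int_X\kappa^n/n!$. Then $\kappa$ contains a bounded form $\omega$ which is a smooth Kähler form on $X\setminus\operatorname{div}s$ and satisfies $\omega^n/n!=\langle s\rangle$.*

**0.6 Theorem** *Suppose $T_X=E_1\oplus E_2$ with integrable holomorphic subbundles of positive rank. Then $\tilde X\simeq X_1\times X_2$ in such a way that $E_i$ lifts to $T_{X_i}$.*

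This is [OA26]. For Kähler–Einstein manifolds, in particular if $K_X$ is ample or trivial, it is contained in [Be00].

## 1. Tensor factors and Hodge structures

In this section we fix a decomposition $H=A\otimes B$. No assumption on $p_g$ is needed. The following lemma goes back to Blanchard and Meier [Me83]; we recall its proof.

**1.1 Lemma** *A graded derivation $\delta$ of $H$ of degree $-k<0$ which vanishes on $H^1$ is zero.*

**Proof.** Let $\kappa$ be a Kähler class. We first show $\delta\kappa=0$. This is clear for $k\geq3$, and for $k=2$ it follows from $0=\delta(\kappa^{n+1})=(n+1)\kappa^n\delta\kappa$. For $k=1$ and any $u\in H^1$ we have
$$0=\delta(\kappa^nu)=n\kappa^{n-1}\,\delta\kappa\cdot u,$$
so $\delta\kappa=0$ by Poincaré duality and hard Lefschetz.

Now let $u\in H^p$ be primitive. From $\kappa^{n-p+1}u=0$ we get $\kappa^{n-p+1}\delta u=0$. Since $\delta u$ has degree at most $p-1$, hard Lefschetz gives $\delta u=0$. The Lefschetz decomposition finishes the proof. ∎

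For a related statement we refer to [Vo08].

**1.2 Proposition** *If $A^1=0$, or $B^1=0$, or $e(X)\neq0$, then the decomposition is of Hodge type.*

**Proof.** Let $W$ be the real derivation of $H$ which acts on $H^{p,q}$ as $i(p-q)$. We must show that $W$ preserves $A$ and $B$. Write $W=\sum W_k$ with
$$W_k(A^r\otimes B^s)\subset A^{r+k}\otimes B^{s-k}.$$
Each $W_k$ is a derivation. By symmetry it suffices to prove $W_k=0$ for $k>0$.

For such $k$ we have $W_k(A)=0$. If $(a_j)$ is a basis of $A^k$, then $W_k|_B=\sum a_j\delta_j$, where the $\delta_j$ are graded derivations of $B$ of degree $-k$. Extend them to graded derivations of $H$ vanishing on $A$.

Suppose that some $\delta_j$ is non-zero. By (1.1) we have $k=1$, and there is $u\in B^1$ with $\delta_ju=1$. In particular $A^1\neq0$ and $B^1\neq0$. Furthermore
$$\delta_j(uv)+u\,\delta_jv=v\qquad(v\in H).$$
Hence multiplication by $u$ makes $H$ an exact complex, and $e(X)=0$. This contradicts the assumption. ∎

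**1.3 Lemma** *Let the decomposition be of Hodge type.*

(1) *The top degree parts of $A$ and $B$ are lines $A^{2a}$ and $B^{2b}$, with $a,b\geq1$ and $a+b=n$.*

(2) $H^0(X,K_X)=A^{a,0}\otimes B^{b,0}$.

(3) *There are real $(1,1)$-classes $x\in A^2$ and $y\in B^2$ such that $x+y$ is Kähler.*

**Proof.** (1) The tensor product of the top degree parts is $H^{2n}$. So both are real Hodge structures of dimension one, say of types $(a,a)$ and $(b,b)$.

(2) Poincaré duality for $H$ implies Poincaré duality for $A$ and for $B$. Hence $A^{p,q}=0$ for $p>a$, and $B^{p,q}=0$ for $p>b$.

(3) Take any Kähler class. Its component in $A^1\otimes B^1$ is real of type $(1,1)$, so it can be written as
$$i\sum_j(\varphi_j\wedge\bar\psi_j+\psi_j\wedge\bar\varphi_j),\qquad \varphi_j\in A^{1,0},\ \psi_j\in B^{1,0}.$$
Adding the class of the semipositive form $\sum\langle\varphi_j-\psi_j\rangle$ removes this component and gives another Kähler class. ∎

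**1.4 Lemma** *A decomposition of Hodge type is determined by any pair $(x,y)$ as in (1.3)(3).*

**Proof.** Let $u\in A^{a-k}$ satisfy $x^ku=0$. Then $(x+y)^{b+k}u=0$, since $y^{b+1}=0$. As $u$ has degree $n-(b+k)$, hard Lefschetz gives $u=0$. By Poincaré duality $x$ therefore has the hard Lefschetz property on $A$. The same holds for $y$ on $B$.

It follows that the dual Lefschetz operator $\Lambda$ of $x+y$ is the sum of those of $x$ on $A$ and of $y$ on $B$. Let $L_x$ be multiplication by $x$. Then $[L_x,\Lambda]$ acts on $A^r\otimes B$ as the scalar $r-a$. So $B$ is the eigenspace of $[L_x,\Lambda]$ for its smallest eigenvalue. In the same way $A$ is recovered from $[L_y,\Lambda]$. ∎

## 2. The two foliations

In this section and the next, $H=A\otimes B$ is of Hodge type and $p_g(X)>0$.

**(2.1)** Choose $x,y$ as in (1.3) and rescale them so that
$$\int_X\frac{(x+y)^n}{n!}=\int_X\frac{x^a}{a!}\,\frac{y^b}{b!}=1 .$$
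By (1.3)(2) there are non-zero holomorphic forms $\alpha\in A^{a,0}$ and $\beta\in B^{b,0}$, and $s=\alpha\wedge\beta$ is non-zero. The class of $\langle\alpha\rangle$ lies in $A^{2a}$, so it is a real multiple of $x^a$. This multiple is positive because $\int_X\langle\alpha\rangle\,(x+y)^b>0$. The same applies to $\beta$. After rescaling $\alpha$ and $\beta$ we may thus assume
$$[\langle\alpha\rangle]=\frac{x^a}{a!},\qquad[\langle\beta\rangle]=\frac{y^b}{b!}.\tag{$*$}$$
Then $\mu=\langle s\rangle$ has total mass 1. Put $U=X\setminus\operatorname{div}s$.

Fix $t>1$ such that $x+ty$ is still Kähler. By (0.5) there are bounded forms $\omega\in x+y$ and $\eta\in x+ty$, both smooth and Kähler on $U$, with
$$\frac{\omega^n}{n!}=\mu,\qquad\frac{\eta^n}{n!}=t^b\mu .$$

The next proposition is the central step.

**2.2 Proposition** *At every point of $U$ there is a basis $e_1,\dots,e_n$ of $(1,0)$-forms such that*
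$$\omega=i\sum_{j=1}^ne_j\wedge\bar e_j,\qquad\eta=i\sum_{j\leq a}e_j\wedge\bar e_j+t\,i\sum_{j>a}e_j\wedge\bar e_j,$$
$$\alpha=e_1\wedge\dots\wedge e_a,\qquad\beta=e_{a+1}\wedge\dots\wedge e_n .$$

**Proof.** (a) All norms are taken with respect to $\omega$. By (0.3)(1), (0.4) and $(*)$,
$$\int_U|\alpha|^2\mu=\int_X\frac{x^a}{a!}\,\frac{(x+y)^b}{b!}=1,$$
and likewise $\int_U|\beta|^2\mu=1$.

Take any $\omega$-unitary basis at a point of $U$, and write $I'$ for the complement of $I$. The equation $\omega^n/n!=\mu$ says that $|\alpha\wedge\beta|=1$. Hence
$$1=\Big|\sum_I\pm\alpha_I\beta_{I'}\Big|\leq\sum_I|\alpha_I|\,|\beta_{I'}|\leq\frac{|\alpha|^2+|\beta|^2}{2}.$$
The right hand side is continuous on $U$ and has integral 1 with respect to $\mu$. So equality holds at every point. Consequently, in every unitary basis,
$$|\alpha_I|=|\beta_{I'}|\ \text{ for all } I,\qquad\sum_I|\alpha_I|^2=1.\tag{$**$}$$

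(b) Now choose the unitary basis so that $\eta=i\sum h_j\,e_j\wedge\bar e_j$. The $h_j$ are positive and $\prod h_j=t^b$. Consider the form
$$\Phi=\langle\beta\rangle\wedge\eta\wedge\frac{\omega^{a-1}}{(a-1)!}+\frac1t\,\langle\alpha\rangle\wedge\eta\wedge\frac{\omega^{b-1}}{(b-1)!}.$$
By (0.3)(2) and $(**)$,
$$\Phi=\sum_I|\alpha_I|^2\Big(\sum_{j\in I}h_j+\sum_{j\notin I}\frac{h_j}{t}\Big)\mu .$$
Each bracket is a sum of $n$ positive numbers with product 1. Therefore $\Phi\geq n\mu$.

On the other hand, $(*)$ and the relations $x^{a+1}=y^{b+1}=0$ give
$$\int_U\Phi=\int_X\frac{y^b}{b!}\,\frac{x^a}{(a-1)!}+\frac1t\int_X\frac{x^a}{a!}\,\frac{t\,y^b}{(b-1)!}=a+b=n .$$
So $\Phi=n\mu$ everywhere on $U$. Thus, whenever $\alpha_I\neq0$, all $n$ numbers in the corresponding bracket are equal to 1:
$$h_j=1\quad(j\in I),\qquad h_j=t\quad(j\notin I).$$
Since $t\neq1$, only one set $I$ can have this property. After renumbering, $I=\{1,\dots,a\}$. By $(**)$ the only non-zero coefficients of $\alpha$ and $\beta$ are $\alpha_I$ and $\beta_{I'}$, and both have modulus 1. Multiplying $e_1$ and $e_n$ by suitable numbers of modulus 1 gives the required basis. ∎

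**2.3 Definition** Let $E_A\subset T_X$ be the kernel of contraction with $\beta$, and let $E_B\subset T_X$ be the kernel of contraction with $\alpha$. Put
$$\Delta=\operatorname{div}(\alpha\wedge\beta)-\operatorname{div}\alpha-\operatorname{div}\beta .$$

The sheaves $E_A$ and $E_B$ are saturated, hence reflexive. By (2.2) their ranks are $a$ and $b$. They are closed under the Lie bracket, because holomorphic forms on $X$ are closed. The divisor $\Delta$ is clearly effective.

**2.4 Corollary**

(1) *We have $\omega=\omega_A+\omega_B$ with semipositive bounded forms $\omega_A\in x$ and $\omega_B\in y$. On $U$ they are smooth, with kernels $E_B$ and $E_A$ respectively.*

(2) *Every element of $A^{a,0}$ is a meromorphic multiple of $\alpha$, and every element of $B^{b,0}$ is a meromorphic multiple of $\beta$. Hence $E_A$, $E_B$ and $\Delta$ depend only on the decomposition.*

**Proof.** (1) Put
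$$\omega_A=\frac{t\omega-\eta}{t-1},\qquad\omega_B=\frac{\eta-\omega}{t-1}.$$
These are bounded forms in the classes $x$ and $y$. In the basis of (2.2) they equal $i\sum_{j\leq a}e_j\wedge\bar e_j$ and $i\sum_{j>a}e_j\wedge\bar e_j$.

(2) Let $\gamma\in A^{a,0}$. The class $[\langle\gamma\rangle]\,x$ lies in $A^{2a+2}=0$, so
$$\int_U\langle\gamma\rangle\wedge\omega_A\wedge\omega^{b-1}=0 .$$
By (0.3)(2) the integrand is non-negative. It vanishes only where $\gamma_I=0$ for all $I\neq\{1,\dots,a\}$. Thus $\gamma$ is proportional to $\alpha$ at every point of $U$, and the factor is meromorphic on $X$. The argument for $B$ is the same. ∎

**2.5 Proposition** *The divisor $\Delta$ is contained in the fixed part of $|K_X|$, and $T_X=E_A\oplus E_B$ on $X\setminus\Delta$.*

**Proof.** By (2.4)(2) we have $\Delta\leq\operatorname{div}(\alpha'\wedge\beta')$ for all non-zero $\alpha'\in A^{a,0}$ and $\beta'\in B^{b,0}$. These products span $H^0(X,K_X)$, which proves the first claim.

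Locally write $\alpha=f\alpha_0$ and $\beta=g\beta_0$, where $f$ and $g$ are equations of $\operatorname{div}\alpha$ and $\operatorname{div}\beta$. The zeroes of $\alpha_0$ and those of $\beta_0$ make up an analytic set $Z\subset X$ of codimension at least 2. Decomposability is a closed condition, so $\alpha_0$ and $\beta_0$ are decomposable at every point.

Hence $E_A$ and $E_B$ are subbundles on $X\setminus Z$. They are transversal exactly where $\alpha_0\wedge\beta_0\neq0$, that is, outside $\Delta$. On $X\setminus\Delta$ the map $E_A\oplus E_B\to T_X$ is therefore an isomorphism in codimension one. Both sheaves are reflexive, so it is an isomorphism. ∎

## 3. The tangency divisor

We keep the notations of section 2, including the set $Z$ from the proof of (2.5).

**3.1 Proposition** *Every component $D$ of $\Delta$ is mixed.*

**Proof.** Let $D^0=D_{\rm reg}\setminus Z$. On a small neighborhood $V\subset X$ of a point of $D^0$, the foliations $E_B$ and $E_A$ are given by submersions
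$$p:V\to\mathbf C^a,\qquad q:V\to\mathbf C^b .$$

(a) We first describe the potentials. Complete $p$ to a coordinate system. By (2.4)(1), the current $\omega_A$ involves only the differentials $dp_j\wedge d\bar p_k$. Since it is closed, its coefficients do not depend on the remaining coordinates. The same reasoning applies to $\omega_B$ and $q$. After shrinking $V$ we obtain
$$\omega_A=i\partial\bar\partial(u\circ p),\qquad\omega_B=i\partial\bar\partial(v\circ q)$$
with plurisubharmonic functions $u$ and $v$, which are continuous by (0.4). On the dense open subset $p(V\cap U)$ of $p(V)$, the function $u$ is smooth and strictly plurisubharmonic.

(b) Suppose that $D$ is not mixed, say $[D]\in A^2$. We claim that $E_B$ is tangent to $D^0$. Let $\theta$ be a smooth Kähler form on $X$. Since $x^a[D]=0$, the positive measure
$$(\omega_A|_D)^a\wedge\theta^{b-1}$$
has total mass zero.

If $E_B$ were not tangent to $D$ at some point of $D^0$, then $p|_D$ would be a submersion near that point. Its image would meet $p(V\cap U)$. So $u\circ p|_D$ would be smooth, with complex Hessian of rank $a$, on a non-empty open subset of $D$. The measure would be positive there, a contradiction.

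(c) Since $D\subset\Delta$, the subspace $E_A\cap E_B$ is non-zero at every point of $D^0$. By (b) it is tangent to $D$. So the restriction of $(p,q)$ to $D^0\cap V$ has rank at most $n-2$ everywhere.

The potential of $\omega|_D$ is the pull-back of $u+v$ under this restriction. Approximating $u+v$ locally uniformly by smooth plurisubharmonic functions, we find $(\omega|_D)^{n-1}=0$ on $D^0\cap V$. This holds near every point of $D^0$, so (0.4) gives
$$(x+y)^{n-1}\cdot[D]=0 .$$
This is impossible, because $x+y$ is a Kähler class. ∎

Together with (1.2) and (2.5), this proves the first theorem of the introduction.

**3.2 Theorem** *Let $X$ be a compact Kähler manifold with $p_g(X)>0$ and let $H^*(X,\mathbf R)=A\otimes B$ be a decomposition of Hodge type. The latter condition is automatic if $A^1=0$, or $B^1=0$, or $e(X)\neq0$. Then the foliations $E_A$ and $E_B$ split $T_X$ outside the divisor $\Delta$, and every component of $\Delta$ is a mixed fixed component of $|K_X|$.*

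Applying (0.6), we obtain:

**3.3 Corollary** *If in addition $|K_X|$ has no mixed fixed component, then $T_X=E_A\oplus E_B$, and $\tilde X\simeq X_1\times X_2$ with $E_A$ and $E_B$ lifting to $T_{X_1}$ and $T_{X_2}$.*

## 4. Products

**4.1 Theorem** *Let $X$ be a simply connected compact Kähler manifold with $p_g(X)>0$, and let $H^*(X,\mathbf R)=A\otimes B$ be any decomposition. The following are equivalent.*

(1) *$X\simeq X_1\times X_2$ with $A=H^*(X_1,\mathbf R)$ and $B=H^*(X_2,\mathbf R)$.*

(2) *$|K_X|$ has no mixed fixed component.*

**Proof.** Assume (1). Then $H^0(K_X)=H^0(K_{X_1})\otimes H^0(K_{X_2})$. So every fixed component of $|K_X|$ is pulled back from one of the factors, and (2) follows.

Assume (2). By (1.2) the decomposition is of Hodge type. By (3.3) we have $X\simeq X_1\times X_2$ with $E_A=T_{X_1}$ and $E_B=T_{X_2}$. It remains to identify $A$ and $B$.

The form $\alpha$ is closed and annihilated by $T_{X_2}$, so it is the pull-back of a holomorphic $a$-form on $X_1$. Hence $[\langle\alpha\rangle]$ spans the top cohomology of $X_1$. Now
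$$H^2=H^2(X_1,\mathbf R)\oplus H^2(X_2,\mathbf R),\qquad x\cdot[\langle\alpha\rangle]=0,$$
and therefore $x\in H^2(X_1,\mathbf R)$. Likewise $y\in H^2(X_2,\mathbf R)$. By (1.4) the given decomposition coincides with the Künneth decomposition. ∎

**4.2 Corollary** *Let $X$ be a simply connected compact Kähler manifold such that $|K_X|$ is non-empty and has no fixed component. Let $f:X\to M_1\times M_2$ be a homotopy equivalence, where the $M_i$ are closed manifolds of positive dimension. Then $X\simeq X_1\times X_2$ with $X_i$ homotopy equivalent to $M_i$.*

**Proof.** By (4.1) we have $X\simeq X_1\times X_2$ with $f^*H^*(M_i,\mathbf R)=H^*(X_i,\mathbf R)$. In particular $X_i$ and $M_i$ have the same real dimension. Let $f_i$ be the composition $X_i\to X\to M_i$, where $X_i$ is embedded as a fiber. Then
$$\deg f_1\cdot\deg f_2=\deg f=\pm1 .$$
A map of degree $\pm1$ is injective on cohomology with coefficients in any field. Comparing total dimensions by the Künneth formula, we see that both $f_i^*$ are bijective for every field. All spaces involved are simply connected, so the $f_i$ are homotopy equivalences by Whitehead's theorem. ∎

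If the fundamental group is non-trivial, it is enough to have canonical forms on a finite cover.

**4.3 Corollary** *Let $X$ be a compact Kähler manifold with $e(X)\neq0$ which is homotopy equivalent to a product $M_1\times M_2$ of closed manifolds of positive dimension. Suppose that the canonical system of some finite étale cover of $X$ is non-empty and has no fixed component. Then $\tilde X$ is a product of two complex manifolds of positive dimension.*

**Proof.** Every subgroup of finite index in $\pi_1(M_1)\times\pi_1(M_2)$ contains a product of two subgroups of finite index. Passing to a further finite étale cover, we may therefore assume that the given cover is homotopy equivalent to a product. Its Euler number is non-zero, and its canonical system still has no fixed component. Now (1.2) and (3.3) apply to this cover. ∎

Finally we show that $\Delta$ cannot be omitted from (3.2). We use one of the simplest rational cohomology tori; for these see [DJL17].

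**4.4 Example** Let $Y$ be an elliptic curve. Let $C\to Y$ be a ramified double cover with involution $\iota$, and let $Y'\to Y$ be a connected étale double cover with involution $\tau$. Then
$$X=(C\times Y')/(\iota,\tau)$$
is a smooth double cover of $Y\times Y$. The translation $\tau$ acts trivially on cohomology, so $H^*(X,\mathbf R)=H^*(Y\times Y,\mathbf R)$. In particular $p_g(X)=1$.

Let $(u,v)$ be linear coordinates on $Y\times Y$. Let $A$ be generated by the real and imaginary parts of $\alpha=du+dv$, and $B$ by those of $\beta=du-dv$. This is a decomposition of Hodge type. Near a ramification point we have coordinates $(z,v)$ on $X$ with $du=2z\,dz$, so that
$$\alpha=2z\,dz+dv,\qquad\beta=2z\,dz-dv,\qquad\alpha\wedge\beta=-4z\,dz\wedge dv .$$
Thus $\alpha$ and $\beta$ have no zeroes, and $\Delta$ is the ramification divisor.

## References

[Be00] Beauville, A.: Complex manifolds with split tangent bundle. In: Complex analysis and algebraic geometry, 61–70. de Gruyter 2000

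[BT82] Bedford, E.; Taylor, B.A.: A new capacity for plurisubharmonic functions. Acta Math. 149, 1–40 (1982)

[Ca00] Catanese, F.: Fibred surfaces, varieties isogenous to a product and related moduli spaces. Amer. J. Math. 122, 1–44 (2000)

[De93] Demailly, J.-P.: A numerical criterion for very ample line bundles. J. Diff. Geom. 37, 323–374 (1993)

[DJL17] Debarre, O.; Jiang, Z.; Lahoz, M.: Rational cohomology tori. With an appendix by W. Sawin. Geom. Topol. 21, 1095–1130 (2017)

[Li18] Li, Q.: Deformation of the product of complex Fano manifolds. C. R. Math. 356, 538–541 (2018)

[Me83] Meier, W.: Some topological properties of Kähler manifolds and homogeneous spaces. Math. Z. 183, 473–481 (1983)

[OA26] OpenAI: Universal-cover splitting for compact Kähler manifolds. Preprint, September 2026, github.com/openai/math

[Vo08] Voisin, C.: Hodge structures on cohomology algebras and geometry. Math. Ann. 341, 39–69 (2008)

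[Ya78] Yau, S.-T.: On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I. Comm. Pure Appl. Math. 31, 339–411 (1978)
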